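\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tX}{\widetilde X}

\title{Badly Approximable Numbers in Prescribed Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cB_n$ and $\cB_n^*$ be the sets of real numbers that are badly approximable in degree $n$ in the sense of Mahler (values of integer polynomials) and of Koksma (distance to algebraic numbers). It is shown that the obvious relations $\cB_1=\cB_1^*$ and $\cB_n\subset\cB_n^*$ are the only ones between finitely many of these sets: every pattern of membership which they allow occurs on a set of Hausdorff dimension one. In particular, $\cB_n\neq\cB_n^*$ for every $n\ge2$, and a transcendental number can be badly approximable in any given degree while being very well approximable in any other given degree.
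\end{abstract}

\section{Introduction and statement of the result}

Let $n\ge1$ be an integer. Write $H(P)$ for the naive height of an integer polynomial $P$, and $H(\alpha)$ for that of the minimal polynomial over $\Z$ of an algebraic number $\alpha$. The notion of a badly approximable number has two classical extensions to degree $n$:
\begin{align*}
\cB_n&:=\left\{\xi\in\R\;:\;\inf_P H(P)^n|P(\xi)|>0\right\},&
\cB_n^*&:=\left\{\xi\in\R\;:\;\inf_\alpha H(\alpha)^{n+1}|\xi-\alpha|>0\right\}.
\end{align*}
Here $P$ runs over the non--zero integer polynomials, and $\alpha$ over the real algebraic numbers, of degree at most $n$. Let $\cW_n^*$ be the set of $\xi$ for which $H(\alpha)^{n+1}|\xi-\alpha|$ is bounded along an infinite sequence of such $\alpha$. Koksma's exponent $w_n^*(\xi)$ is the supremum of the $w$ such that $0<|\xi-\alpha|<H(\alpha)^{-w-1}$ for infinitely many such $\alpha$. One has (see~\cite[\S2.3]{Be})
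\begin{equation}\label{trivial}
\cB_1=\cB_1^*\qquad\text{and}\qquad \cB_n\subset\cB_n^*\cap\cW_n^*.
\end{equation}

Bugeaud asked in~\cite[\S10.2, Problems 24 and 25]{Bu} whether the two sides of this inclusion contain transcendental numbers. Badziahin and Velani proved in~\cite{BaV} that $\cB_2$ has Hausdorff dimension one. Beresnevich obtained the same conclusion for $\cB_1\cap\dots\cap\cB_N$ in~\cite{Be}, and Beresnevich, Nesharim and Yang then showed in~\cite{BNY} that each $\cB_n$ is absolute winning.

These works find points of $\cB_n^*$ by finding points of $\cB_n$. They leave open whether the two definitions are equivalent, and whether bad approximability in one degree forces it in another. The exponents of Mahler and Koksma are known to differ at some points (R.~C.~Baker~\cite{RCB}), but this does not separate $\cB_n$ from $\cB_n^*$. Across degrees, a real algebraic number of degree $n+1$ lies in $\cB_n$ and in no $\cB_m^*$ with $m>n$, and A.~Baker's $U_2$--numbers with bounded partial quotients~\cite{AB} give transcendental examples when $n=1$. The author knows of no other published case. For instance, it does not seem to have been decided whether $\xi$ must have bounded partial quotients when the vector $(\xi,\dots,\xi^n)$ is badly approximable. The following theorem answers these questions.

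\begin{thm}\label{main}
Let $N\ge1$, and let $\{1,\dots,N\}$ be partitioned into three possibly empty sets $\cS_1,\cS_2,\cS_3$ with $1\notin\cS_2$. In every non--empty open interval, the transcendental numbers $\xi$ such that
\begin{itemize}
\item[i)] $\xi\in\cB_n$ for all $n\in\cS_1$;
\item[ii)] $\xi\in(\cB_n^*\cap\cW_n^*)\setminus\cB_n$ for all $n\in\cS_2$;
\item[iii)] $w_n^*(\xi)>n$, and hence $\xi\notin\cB_n^*$, for all $n\in\cS_3$
\end{itemize}
form a set of Hausdorff dimension one.
\end{thm}

Thus the inclusion in~\eqref{trivial} is strict for every $n\ge2$, and~\eqref{trivial} accounts for all Boolean relations between finitely many of the sets $\cB_n$, $\cB_n^*$. The proof does not prescribe infinitely many degrees at once, because the exponent $\kappa$ of Proposition~\ref{joint} below depends on $N$. Nor does it give a rate at which $H(P)^n|P(\xi)|$ tends to zero in case~ii).

The difficulty is to meet arbitrarily good approximations of one kind while avoiding all the others with a fixed constant. This is feasible when $(\xi,\dots,\xi^n)$ is replaced, independently in each degree, by a free vector of $\R^n$ (Lemma~\ref{segments}). Proposition~\ref{compare} transfers such a construction to the single variable $\xi$, one range of scales at a time. It rests on a quantitative form of the independence of the degrees (Proposition~\ref{joint}), which is derived from the action of $\SL_2(\Q)$ on polynomials.

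\paragraph{Notation}
\begin{itemize}
\item $\ll$, $\gg$ and $\asymp$ have their usual meaning. All constants may depend on $N$.
\item $\lambda$ is Lebesgue measure on $\R$, and $I:=[-2,2]$. Norms are Euclidean.
\item $G_n:=\SL_{n+1}(\R)$, and $X_n:=G_n/\SL_{n+1}(\Z)$ is the space of unimodular lattices in $\R^{n+1}$. Vectors are written $v=(v_0,\dots,v_n)=(v_0,\hat v)$.
\item In $G_n$, $a_t:=\diag(e^{nt/(n+1)},e^{-t/(n+1)},\dots,e^{-t/(n+1)})$ and $u(y)v:=(v_0+y\cdot\hat v,\hat v)$ for $y\in\R^n$. Thus $a_tu(y)a_{-t}=u(e^ty)$. The centralizer of $a_1$ is $M_n$.
\item $\rho:\SL_2\to\SL_{n+1}$ is the action $(\rho(h)F)(Z,X)=F((Z,X)h)$ on binary forms of degree $n$, in the basis $Z^n,Z^{n-1}X,\dots,X^n$. It sends lower triangular matrices to lower triangular matrices.
\item $U(\xi):=\rho\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$ and $x_t(\xi):=a_tU(\xi)\Z^{n+1}$. With $Y=e^{t/(n+1)}$, this lattice consists of the vectors
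\begin{equation}\label{vector}
\left(Y^nP(\xi),\ Y^{-1}P'(\xi),\ \dots,\ Y^{-1}P^{(n)}(\xi)/n!\right),\qquad P\in\Z[X],\ \deg P\le n.
\end{equation}
\item $G$, $M$, $X$ are the products of the $G_n$, $M_n$, $X_n$ over $1\le n\le N$. There $a_t$, $\rho$, $U$, $x_t$ and $u$ are defined componentwise, the argument of $u$ lying in $\R^d:=\R^1\times\dots\times\R^N$. The product of the closed unit balls of these $N$ spaces is $\D$.
\item $m$ is the invariant probability measure on any product of spaces of lattices.
\item Groups carry right--invariant Riemannian metrics, with the product metric on products and the induced distance $\mathrm{dist}$ on quotients. $B_G(r)$ and $B_M(r)$ are closed balls around $1$, and $E^{(r)}$ is the closed $r$--neighbourhood of a set $E$.
\end{itemize}

\section{Auxiliary lemmas}

\subsection{On non--divergence along the moment curve}

In this subsection the degree $n$ is fixed. The following result is~\cite[Theorem~5.2 and Proposition~3.2]{KM98}.

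\begin{thm}[Kleinbock--Margulis]\label{QND}
Let $h:\R\to\mathrm{GL}_r(\R)$ have polynomial entries of degree at most $l$, and let $0<\beta\le1/r$. Assume that $\sup_{\xi\in I}\|h(\xi)w\|\ge\beta$ for all non--zero $w\in\bigwedge^k\Z^r$, $1\le k\le r$. Then the set of $\xi\in I$ for which $h(\xi)\Z^r$ has a non--zero vector shorter than $\epsilon$ has measure at most $C(\epsilon/\beta)^\alpha$, where $C,\alpha>0$ depend only on $r$ and $l$.
\end{thm}

Its hypothesis will be checked with a linear lemma of the type introduced by Shah~\cite{Sh}. For the moment curve there is a short proof.

\begin{lem}\label{linear}
Let $W$ be a subrepresentation of a tensor power of $\R^{n+1}$, and let $W^-$ be the sum of the eigenspaces of $a_1$ in $W$ with eigenvalue at most $1$. If $U(\xi)w\in W^-$ for all $\xi\in I$, then $w$ is fixed by $G_n$.
\end{lem}

\begin{proof}
Lower triangular matrices preserve $W^-$. By Zariski density, $\rho(h)w\in W^-\otimes\C$ for all $h\in\SL_2(\C)$. Give $\C^{n+1}$ and its tensor powers an $\mathrm{SU}(2)$--invariant Hermitian product. The monomials are orthogonal, so $L:=\log a_1$ acts self--adjointly, and $\langle L\rho(k)w,\rho(k)w\rangle\le0$ for $k\in\mathrm{SU}(2)$. By Schur's lemma the traceless matrices $L_k:=\rho(k)^{-1}L\rho(k)$ have average zero. All these products therefore vanish, and since $L\le0$ on $W^-$, we get $L_kw=0$ for every $k$.

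It remains to see that the $L_k$ span $\mathfrak{sl}_{n+1}(\C)$. Let $R$ be traceless with $\mathrm{tr}(RL_k)=0$ for all $k$. Then the $(0,0)$ entry of $\rho(h)R\rho(h)^{-1}$ vanishes on $\mathrm{SU}(2)$, hence for all $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\C)$. This entry is the value at $(a,b)$ of the form $R\big((dZ-cX)^n\big)$. So $R$ kills all $n$--th powers of linear forms, and $R=0$.
\end{proof}

Suppose that a subspace $W'\subset W$ contains no non--zero $G_n$--fixed vector. The eigenvalues of $a_1$ larger than $1$ are at least $e^{1/(n+1)}$. Lemma~\ref{linear} and the equivalence of norms on $W'$ thus give
\begin{equation}\label{expand}
\sup_{\xi\in I}\|a_tU(\xi)w\|\gg e^{t/(n+1)}\|w\|\qquad(w\in W',\ t\ge0).
\end{equation}
Taking $W'=\bigwedge^k\R^{n+1}$ for $1\le k\le n$, Theorem~\ref{QND} shows that, uniformly in $t\ge0$,
\begin{equation}\label{nondiv}
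\lambda\{\xi\in I\;:\;x_t(\xi)\text{ has a non--zero vector shorter than }\epsilon\}\ll\epsilon^\alpha.
\end{equation}

The group $\rho(\SL_2)$ preserves a non--degenerate rational bilinear form $q_n$, unique up to a scalar, which is symmetric for even $n$ and alternating for odd $n$. Put $\gamma^*q_n:=q_n(\gamma\,\cdot,\gamma\,\cdot)$. The next lemma says that its Gram matrix in a reduced basis of $x_t(\xi)$ rarely takes a given value. Subtracting two nearby solutions, as is done in the proof, is the device of inhomogeneous transference~\cite{BeV}.

\begin{lem}\label{gram}
There is $c>0$ with the following property. Let $K\subset G_n$ be compact and $t\ge0$. Let $F\subset I$ be a Borel set, and for $\xi\in F$ let $\gamma(\xi)\in\SL_{n+1}(\Z)$ satisfy $a_tU(\xi)\gamma(\xi)\in K$. Assume that either $\gamma(\xi)$ is constant on $F$ up to sign, or $n\ge2$ and $\gamma(\xi)^*q_n$ is constant on $F$. Then $\lambda(F)\ll_Ke^{-ct}$.
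\end{lem}

\begin{proof}
If $\gamma(\xi)=\pm\gamma(\xi')$, then $a_tU(\xi-\xi')a_{-t}\in\pm KK^{-1}$. The $(0,1)$ entry shows that $|\xi-\xi'|\ll e^{-t}$. This settles the first case.

In the second case, let $V$ be the space of symmetric ($n$ even) or antisymmetric ($n$ odd) $2$--tensors on $\R^{n+1}$. It is an irreducible $G_n$--module on which only scalars can act trivially. View $q_n$ as a linear form on $V$. Its kernel $V_0$ is rational and $U(\xi)$--invariant. Let $r=\dim V_0$, and let $\Lambda$ be the lattice of integer tensors in $V_0$.

If $w\in\bigwedge^kV_0$ ($k\ge1$) is $G_n$--fixed, then the smallest subspace $V'$ with $w\in\bigwedge^kV'$ is a proper $G_n$--submodule of $V$, whence $w=0$. So~\eqref{expand} holds on $\bigwedge^kV_0$. With $c_0=1/((n+1)r)$, Theorem~\ref{QND} applies to $\Lambda$ and to the maps $e^{-c_0t}a_tU(\xi):V_0\to a_tV_0$, with $\beta$ independent of $t$. Outside a set of $\xi\in I$ of measure $\ll e^{-\alpha c_0t/2}$, one thus has
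\begin{equation}\label{long}
\|a_tU(\xi)w\|\ge e^{c_0t/2}\quad\text{for all }w\in\Lambda\setminus\{0\}.
\end{equation}

Let $\xi,\xi'\in F$ with $|\xi-\xi'|\le e^{c_0t/5-t}$, and let $\xi$ satisfy~\eqref{long}. Both $a_tU(\xi)\gamma(\xi)$ and $a_tU(\xi)\gamma(\xi')$ have norm $\ll e^{c_0t/5}$. For $w_0$ in a fixed integral basis of $V$, the tensor $w=\gamma(\xi)w_0-\gamma(\xi')w_0$ lies in $\Lambda$, and $\|a_tU(\xi)w\|\ll e^{2c_0t/5}$. For large $t$ this forces $w=0$. Hence $\gamma(\xi)=\pm\gamma(\xi')$ and $|\xi-\xi'|\ll e^{-t}$. Cutting $I$ into intervals of length about $e^{c_0t/5-t}$ gives $\lambda(F)\ll e^{-c_0t/5}+e^{-\alpha c_0t/2}$.
\end{proof}

\subsection{On the joint distribution in several degrees}

From now on $x_t(\xi)$ lies in the product $X$, unless a degree is specified. Put $D:=3+\dim G$.

\begin{prop}\label{joint}
There is $\kappa>0$ such that, for all large $t$ and all Borel sets $E\subset X$,
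$$\lambda\{\xi\in I\;:\;x_t(\xi)\in E\}\;\le\;t^{2D+1}\,m\big(E^{(e^{-\kappa t})}\big)+e^{-\kappa t}.$$
\end{prop}

In a single degree, equidistribution without a rate is due to Shah~\cite{Sh}, and Yang~\cite{Ya} obtained an exponential rate in $X_2$. The proof below gains extra invariance by comparing two nearby points that are generic thanks to a spectral gap. This strategy is that of Einsiedler, Margulis, Mohammadi and Venkatesh~\cite{EMV,EMMV}. Here genericity is tested at the prime $2$, and invariance is gained at a second prime which is chosen after the two points. This choice disposes of the intermediate subgroups.

It is convenient to add a factor $G_0:=\SL_2$, on which $\rho$ is the identity map and $a_t$ is trivial. Let $\tG:=G_0\times G$, viewed as a group over $\Z$; it has dimension $D$. Let $X_0:=\SL_2(\R)/\SL_2(\Z)$ and $\tX:=X_0\times X$. Two known results are needed.

\begin{thm}[Spectral gap; see~\cite{COU}]\label{gap}
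For each $r\ge2$ there is $\kappa_0>0$ such that, uniformly in the prime $p$ and in $g\in\SL_r(\Q_p)$, averaging over $\SL_r(\Z_p)\,g\,\SL_r(\Z_p)$ has norm $\ll\|g\|_p^{-\kappa_0}$ on the functions of mean zero in $L^2(\SL_r(\A)/\SL_r(\Q))$.
\end{thm}

\begin{thm}[Dynkin~\cite{Dy}; see also {\cite[Chapter~11]{Ka}}]\label{dynkin}
A proper Lie subalgebra of $\mathfrak{sl}_{n+1}(\C)$ containing $d\rho(\mathfrak{sl}_2(\C))$ lies in the orthogonal or symplectic algebra of $q_n$.
\end{thm}

Let $K(p)$ be the kernel of $\tG(\Z_p)\to\tG(\Z/p\Z)$.

\begin{lem}\label{generate}
Let $t$ be large, and let $\gamma=(\gamma_0,\dots,\gamma_N)\in\tG(\Z)$ have entries at most $e^{3t}$ in absolute value. Assume that
\begin{equation}\label{generic}
\gamma_0=1,\qquad\gamma_1\ne\pm1,\qquad\gamma_n^*q_n\neq\pm q_n\quad(2\le n\le N).
\end{equation}
Then there is an odd prime $p\le t^2$ such that every element of $K(p)$ is a product of elements of $\rho(\SL_2(\Z_p))$ and of at most $2D^2$ factors $\gamma^{\pm1}$.
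\end{lem}

\begin{proof}
Let $S$ be the Zariski closure of the group generated by $\rho(\SL_2(\Z))$ and $\gamma$. It contains $\rho(\SL_2)$. Suppose that its image in $\SL_{n+1}$ is proper for some $n\ge2$. By Theorem~\ref{dynkin}, the bilinear forms invariant under the identity component of this image are exactly the multiples of $q_n$. Then $\gamma_n^*q_n$ is a rational multiple of $q_n$, and comparing determinants contradicts~\eqref{generic}. Next, the image of $S$ in $G_0\times G_1$ contains the diagonal and the non--central element $(1,\gamma_1)$, so it is the whole group. Any other two factors have non--isomorphic simple Lie algebras. Goursat's lemma now gives $S=\tG$.

Write $U(s)=\exp(s\mathfrak e)$. Consider words $w$ in $\gamma$ and in the images of two generators of $\SL_2(\Z)$. The span of the vectors $\Ad(w)\mathfrak e$ stabilizes once the words have length $D$. It is then an ideal containing $\mathfrak e$, hence the whole Lie algebra. Choose words $w_1,\dots,w_D$ of length at most $D$ such that the $\Ad(w_i)\mathfrak e$ form a basis. Their determinant in a $\Z$--basis of the Lie algebra is a non--zero integer of size $e^{O(t)}$. By Chebyshev's estimate, some odd prime $p\le t^2$ does not divide it.

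For $s\in(p\Z_p)^D$ put $\Phi(s)=\prod_iw_iU(s_i)w_i^{-1}$. For $r\ge1$ and $s'\in\Z_p^D$,
$$\Phi(s+p^rs')\equiv\Phi(s)\Big(1+p^r\sum_is_i'\,\Ad(w_i)\mathfrak e\Big)\pmod{p^{r+1}}.$$
Successive approximation shows that $\Phi$ maps onto $K(p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{joint}]
Let $\mu$ be the image of the invariant probability measure on $\SL_2(\A)/\SL_2(\Q)$ under $h\mapsto a_t\rho(h)$, where $a_t$ acts at the real place. It is a measure on $\tG(\A)/\tG(\Q)$, invariant under $\rho(\SL_2(\Q_p))$ for every prime $p$. By strong approximation, functions on $\tX$ are the same as left $\tG(\widehat\Z)$--invariant functions on this space.

Put $\sigma:=e^{-\kappa_1t}$, where $\kappa_1>0$ is fixed in the second step. The exponents $C_1,\dots,C_4$ below do not depend on $\kappa_1$, and $t$ is large in terms of $\kappa_1$. The first three steps prove that, for some $\alpha_1\in(0,1]$ and all non--empty Borel sets $\widetilde E\subset\tX$,
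\begin{equation}\label{orbitbound}
\mu(\widetilde E)\ll t^{2D}\big(m(\widetilde E^{(\sigma)})+\sigma^{\alpha_1}\big).
\end{equation}
Let $f:=\max\{0,1-\mathrm{dist}(\cdot,\widetilde E)/\sigma\}$.

\medskip\noindent\emph{First step: generic points.} For an odd prime $p\le t^2$, let $j$ be the least integer with $p^j\ge\sigma^{-C_1}$. Put
$$d_p:=\rho(\diag(p^j,p^{-j}))\in\tG(\Q_p),\qquad f_{p,g}(x):=f(d_pgx)\quad(g\in\tG(\Z_p)).$$
The average $T_pf$ of $f_{p,g}$ over $g$ is a function on $\tX$, and $T_p$ is a tensor product of operators as in Theorem~\ref{gap}. Fix $C_1$ so large that
\begin{equation}\label{hecke}
\|T_pf-m(f)\|_{L^2(m)}\le\sigma^{D+1}.
\end{equation}
The function $f_{p,g}$ depends only on $g$ modulo $p^{2Nj}$. So there are at most $\sigma^{-C_2}$ such functions in all.

Let $\mathcal A$ be averaging over the image under $\rho$ of $\SL_2(\Z_2)\,\diag(2^k,2^{-k})\,\SL_2(\Z_2)$. By Theorem~\ref{gap} with $r=2$, one can choose $k$ with $2^k\le\sigma^{-C_3}$ such that $\|\mathcal AF-\mu(F)\|_{L^2(\mu)}\le\sigma^{C_2+2}$ whenever $0\le F\le1$. Call $x$ \emph{generic} if
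$$|\mathcal Af_{p,g}(x)-\mu(f_{p,g})|\le\sigma\quad\text{for all $p$ and $g$ as above.}$$
By Chebyshev's inequality, the non--generic points have $\mu$--measure at most $\sigma^2$. Note that $\mathcal Af_{p,g}$ is $\sigma^{-1}$--Lipschitz at the real place. It is invariant under $\tG(\Z_l)$ for all primes $l\neq2,p$, and under the principal congruence subgroup of level $2^{2Nk}$ of $\tG(\Z_2)$.

\medskip\noindent\emph{Second step: a close pair.} By~\eqref{nondiv} and Mahler's criterion, there are a compact set $K\subset\tG(\R)$ independent of $t$, a set $I'\subset I$ of measure at least $1$, and a measurable map $\gamma(\cdot):I'\to\tG(\Z)$, trivial in the factor $G_0$, with $a_tU(\xi)\gamma(\xi)\in K$.

Consider the triples $(b,\xi,h)$, where $b$ lies in a fixed compact neighbourhood of $1$ in the lower triangular subgroup of $\SL_2(\R)$, $\xi\in I'$ and $h\in\SL_2(\widehat\Z)$. In the coordinates $b\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$, Haar measure on $\SL_2(\R)$ is a product $db\,d\xi$. The triples thus form a subset of $\SL_2(\A)$ of measure $\gg1$, which maps to $\SL_2(\A)/\SL_2(\Q)$ with bounded multiplicity. The point of $\tG(\A)/\tG(\Q)$ attached to a triple is represented by
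\begin{equation}\label{rep}
\big(a_t\rho(b)U(\xi)\gamma(\xi),\ \rho(h)\gamma(\xi)\big)\in\tG(\R)\times\tG(\widehat\Z).
\end{equation}
Its real component is bounded, because $a_t\rho(b)a_{-t}$ is.

Sort the triples into at most $\sigma^{-C_4}$ classes, such that within a class the real components in~\eqref{rep} are at distance at most $\sigma^2$ and the $2$--adic components agree modulo $2^{2Nk}$. In some class, the triples giving generic points have measure $\gg\sigma^{C_4}$. Fix one of them, $(b,\xi,h)$. By Lemma~\ref{gram}, the triples $(b',\xi',h')$ for which $\gamma:=\gamma(\xi')\gamma(\xi)^{-1}$ violates~\eqref{generic} have measure $\ll e^{-ct}$. Take $\kappa_1:=c/(2C_4)$. Then the class contains a second generic triple for which~\eqref{generic} holds. The entries of $\gamma$ are $\ll e^{2t}$. Let $p$ be the prime given by Lemma~\ref{generate}.

Put $\varphi(g):=\mu(f_{p,g})$ for $g\in\tG(\Z_p)$. The invariance of $\mu$ shows that $\varphi(1)=\mu(f)$ and that $\varphi$ is right invariant under $\rho(\SL_2(\Z_p))$. The two generic points $x,x'$ differ at $p$ by $g_p=\rho(h'_p)\gamma\rho(h_p)^{-1}$. By the properties of $\mathcal Af_{p,g}$ noted above, for every $g\in\tG(\Z_p)$,
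$$\varphi(g)=\mathcal Af_{p,g}(x')+O(\sigma)=\mathcal Af_{p,gg_p}(x)+O(\sigma)=\varphi(gg_p)+O(\sigma).$$
Hence $\varphi(g\gamma^{\pm1})=\varphi(g)+O(\sigma)$ for every $g$. By Lemma~\ref{generate}, $\varphi=\mu(f)+O(\sigma)$ on $K(p)$. Since $\varphi\ge0$ and $K(p)$ has index at most $p^D$,
\begin{equation}\label{almost}
\mu(\widetilde E)\le\mu(f)\le t^{2D}\mu(T_pf)+O(\sigma).
\end{equation}

\medskip\noindent\emph{Third step: bounding $\mu(T_pf)$.} The function $T_pf$ takes values in $[0,1]$ and is $\sigma^{-1}$--Lipschitz. Suppose that $g\mapsto gx$ is injective on the ball of radius $\sigma^2$ in $\tG(\R)$, whose volume is $\asymp\sigma^{2D}$. Averaging over this ball and using~\eqref{hecke} gives $T_pf(x)\le m(f)+O(\sigma)$.

If injectivity fails, some component of $x$ has a non--zero vector of length $\ll\sigma^{2/(N+1)}$. Indeed, a lattice in $X_n$ with minimum $\epsilon$ has a basis of vectors of length $\ll\epsilon^{-n}$, so its non--trivial automorphisms are at distance $\gg\epsilon^{n+1}$ from $1$.

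To bound the measure of these $x$, let $R\ge1$. Outside a set of measure $\ll R^{-2}$, a point of $X_0$ has a representative of norm at most $R$. After possibly exchanging the columns, with a sign, this representative is $b\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$ with $|\xi|\le1$, $b$ lower triangular and $\|b\|\ll R$. Then $\|a_t\rho(b)^{-1}a_{-t}\|\ll R^N$. By~\eqref{nondiv}, the points with a component of minimum less than $\epsilon$ have $\mu$--measure $\ll R^{-2}+R^{O(1)}\epsilon^\alpha$. For a suitable $R$ this is at most a constant times a positive power of $\epsilon$. Thus $\mu(T_pf)\le m(f)+O(\sigma^{\alpha_1})$, and~\eqref{orbitbound} follows from~\eqref{almost}.

\medskip\noindent\emph{Conclusion.} Put $\sigma_0:=\sigma^{\alpha_1/4}$. Let $E_0$ be the $\sigma_0$--neighbourhood of the closed horocycle $U(\R)\Z^2\subset X_0$, so that $m(E_0^{(\sigma)})\ll\sigma_0^2$. If $x_t(\xi)\in E$ and $b$ is lower triangular with $\mathrm{dist}(b,1)\le\sigma_0$, then $a_t\rho(b)U(\xi)$ represents a point of $\widetilde E:=E_0\times E^{(C\sigma_0)}$, for a suitable constant $C$. These $b$ have measure $\asymp\sigma_0^2$. By~\eqref{orbitbound},
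$$\sigma_0^2\,\lambda\{\xi\in I:x_t(\xi)\in E\}\ll\mu(\widetilde E)\ll t^{2D}\big(\sigma_0^2\,m(E^{((C+1)\sigma_0)})+\sigma_0^4\big).$$
It remains to define $\kappa$ by $e^{-\kappa t}=\sigma_0^{1/2}$.
\end{proof}

\subsection{Preparing the construction of a Cantor set}

Fix $\delta:=\min\{\kappa/4,1/10\}$. The next proposition says that, on most short intervals, varying $\xi$ is as good as varying all $d$ coordinates of $y$. The averaging over directions in its proof is borrowed from Kaufman's proof of Marstrand's projection theorem~\cite{Kau}.

\begin{prop}\label{compare}
There is $C>0$ with the following property. Let $t$ be large, $\eta:=e^{-\delta t}$ and
$$\mathcal N:=B_M(C\eta^{1/8})\,B_G(\eta^3)\,B_M(C\eta^{1/8}).$$
For every non--empty $E\subset X$, there exist a continuous function $F:X\to[0,1]$, equal to $1$ on $E$ and to $0$ outside $\mathcal NE$, and a family $\mathcal J$ of disjoint intervals of length $\eta^{1/2}e^{-t}$ covering $[-1,1]$, such that
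$$\sum_{J\in\mathcal J}\left|\int_J(TF-F)(x_t(\xi))\,d\xi\right|\ll\eta^{1/32}.$$
Here $TF(x)$ is the average of $F(u(\eta y)x)$ over $y\in\D$.
\end{prop}

\begin{proof}
Let $\bm e\in\R^d$ have the first basis vector as its component in each $\R^n$. Conjugation by $M$ acts linearly on the argument of $u$, and the orbit map of $\bm e$ is a submersion at $1$. So for $\|\bm v-\bm e\|\le\eta^{1/8}$ there is $g_{\bm v}\in B_M(C\eta^{1/8})$, smooth in $\bm v$, with $g_{\bm v}u(s\bm e)g_{\bm v}^{-1}=u(s\bm v)$ for all $s$. Put
$$F_0:=\max\big\{0,\,1-\eta^{-3}\,\mathrm{dist}(\cdot,B_M(C\eta^{1/8})E)\big\},$$
and let $F(x)$ be the average of $F_0(g_{\bm v}x)$ over these $\bm v$. Then $F=1$ on $E$ and $F=0$ outside $\mathcal NE$. Define
$$\Psi(x):=\left|\eta^{-1/2}\int_0^{\eta^{1/2}}(TF-F)(u(s\bm e)x)\,ds\right|.$$
This function is bounded by $1$ and is $O(\eta^{-3})$--Lipschitz.

Let $\Sigma$ be the spectral measure on $\R^d$ of $F_0\in L^2(X)$ for the action of $u(\R^d)$. Its mass is at most $1$. By convexity and the spectral theorem,
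$$\|\Psi\|_2^2\ll\int_{\R^d}\min\{1,\eta\|\omega\|\}^2\ \operatorname*{avg}_{\bm v}\,\min\big\{1,(\eta^{1/2}|\omega\cdot\bm v|)^{-2}\big\}\,d\Sigma(\omega).$$
If $\|\omega\|\le\eta^{-3/4}$, the first factor is at most $\eta^{1/2}$. Otherwise the average over $\bm v$ is $\ll(\eta^{1/2}\|\omega\|\eta^{1/8})^{-1}\le\eta^{1/8}$. Hence $\|\Psi\|_2^2\ll\eta^{1/8}$.

Since $e^{-\kappa t}\le\eta^4$, the $e^{-\kappa t}$--neighbourhood of $\{\Psi>\eta^{1/32}\}$ lies in $\{\Psi>\eta^{1/32}/2\}$, which has measure $\ll\eta^{1/16}$. Proposition~\ref{joint} gives
\begin{equation}\label{psi}
\int_I\Psi(x_t(\xi))\,d\xi\ll\eta^{1/32}.
\end{equation}
For $|s|\le1$ one has $a_tU(e^{-t}s)a_{-t}=(1+O(e^{-t}))\,u(s\bm e)$. With $r=\eta^{1/2}e^{-t}$, it follows that
$$\left|\int_{\xi_0}^{\xi_0+r}(TF-F)(x_t(\xi))\,d\xi\right|\le r\,\Psi(x_t(\xi_0))+O(r\eta^{-3}e^{-t}),$$
and $\eta^{-3}e^{-t}\le\eta$. Sum over $\xi_0\in(r'+r\Z)\cap I$ and average over $r'\in[0,r)$. By~\eqref{psi}, some $r'$ gives the required family.
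\end{proof}

It remains to build the pieces of orbit that the Cantor set will follow. For the rest of this subsection $n$ is fixed, $\Omega_n\subset X_n$ is a compact set with non--empty interior, and $\Omega_n':=\Omega_n^{(1)}$. The following is a consequence of~\cite[Proposition~2.2.1]{KM96}.

\begin{thm}[Kleinbock--Margulis]\label{mixing}
Let $K\subset X_n$ be compact, $O\subset X_n$ non--empty and open, and $r>0$. There are $\tau_0,\beta>0$ such that, for all $z\in K$ and $\tau\ge\tau_0$, the set of $y\in\R^n$ with $\|y\|\le r$ and $a_\tau u(y)z\in O$ has measure at least $\beta$.
\end{thm}

The next lemma is the construction of bounded orbits of~\cite{KM96}, in the form needed here.

\begin{lem}\label{bounded}
For every $\epsilon>0$ there is a compact set $K_\epsilon\subset X_n$ such that, for all large $\ell$ and all $z\in\Omega_n'$, a proportion at least $e^{-\epsilon\ell}$ of the $y$ in the unit ball satisfy
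$$a_su(y)z\in K_\epsilon\quad(0\le s\le\ell)\qquad\text{and}\qquad a_\ell u(y)z\in\Omega_n.$$
\end{lem}

\begin{proof}
Choose $r\le1/4$ and a non--empty open set $O$ with $u(y)O\subset\Omega_n$ for $\|y\|\le r$. Let $\tau_1$ be large, and write $\ell=k\tau$ with $k$ an integer and $\tau\in[\tau_1,2\tau_1]$. For each point of $\Omega_n'$, the set in Theorem~\ref{mixing} contains at least $\beta'e^{n\tau}$ points at mutual distances larger than $2e^{-\tau}$, where $\beta'>0$ does not depend on $\tau_1$.

Starting from $z_0=z$, choose such a point $y_j$ for $z_{j-1}$ and put $z_j=a_\tau u(y_j)z_{j-1}\in O$. Then set
$$y=\sum_{j=1}^ke^{-(j-1)\tau}y_j+e^{-\ell}y',\qquad\|y'\|\le r.$$
For $0\le j\le k$, $a_{j\tau}u(y)z=u(\tilde y_j)z_j$ with $\|\tilde y_j\|\le1$ and $\tilde y_k=y'$. So the orbit ends in $\Omega_n$ and stays in a compact set depending only on $\tau_1$ and $\Omega_n$. Different sequences $(y_j)$ give disjoint balls of values of $y$. Their total measure is $\gg\beta'^k$, which suffices if $\tau_1$ is large in terms of $\epsilon$.
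\end{proof}

\begin{defi}\label{types}
Let $\ell,C\ge1$ and $\theta\in(0,1)$ be given, and let $z\in X_n$ satisfy $a_\ell z\in\Omega_n$. A \emph{marked vector} of $z$ is a primitive vector $v\in a_{s_1}z$, for some $0\le s_1\le\ell/2$, such that
$$C^{-1}\le\|\hat v\|\le C\qquad\text{and}\qquad C^{-1}\theta\le|v_0|\le C\theta.$$
The lattice $z$ is said to be
\begin{itemize}
\item of \emph{type 1} if no lattice $a_sz$, $0\le s\le\ell$, has a non--zero vector shorter than $C^{-1}$;
\item of \emph{type 2} if it has a marked vector $v$ with $|v_1|\le\theta$ such that, for $0\le s\le\ell$, every vector of $a_sz$ shorter than $C^{-1}$ is a multiple of $a_{s-s_1}v$;
\item of \emph{type 3} if it has a marked vector $v$ with $|v_1|\ge C^{-1}$.
\end{itemize}
\end{defi}

\begin{lem}\label{segments}
Let $\epsilon\in(0,1)$ and $\iota\in\{1,2,3\}$, with $n\ge2$ if $\iota=2$. There are a constant $C$ and a function $\theta(\ell)\ge e^{-\ell/32}$ tending to zero such that, for all large $\ell$ and all $z\in\Omega_n'$, the lattice $u(y)z$ is of type $\iota$, with parameters $\ell,C,\theta(\ell)$, for a proportion at least $e^{-\epsilon\ell}$ of the $y$ in the unit ball. If $\iota=3$, one may take $\theta(\ell)=e^{-\epsilon\ell/(32n)}$.
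\end{lem}

\begin{proof}
Lemma~\ref{bounded} settles the case $\iota=1$. Let $\iota\in\{2,3\}$ and let $\theta$ be small. The orbit is built by successive \emph{corrections}. A correction by $y$ at time $s$ adds $e^{-s}y$ to the initial parameter, and so multiplies the lattice at any time $s'$ by $u(e^{s'-s}y)$. It never changes the component $\hat v$ of a vector. All constants and compact sets below are independent of $\theta$, $\ell$ and $z$.

\medskip\noindent\emph{First step: reaching the vector.} The aim is to reach, at some time $s_1$ and through a fixed compact set, a lattice with a primitive vector $v$ such that $\|v\|\ll1$, $\|\hat v\|\gg1$ and $v_1$ is as in Definition~\ref{types}. Let $\tau$ be a large constant.

If $\iota=3$, Theorem~\ref{mixing} provides a parameter of norm at most $1/4$ for which the lattice at time $s_1=\tau$ is close to $\Z^{n+1}$. Take for $v$ its vector close to $(0,1,0,\dots,0)$.

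Let $\iota=2$. Let $z^*\in X_n$ be the rescaled image of the ring of integers of a totally real field of degree $n+1$. It contains a primitive vector $v^*$ proportional to $(1,\dots,1)$. By Dirichlet's unit theorem, the orbit of $z^*$ under the positive diagonal group is a compact torus. The closure of $\{a_sz^*\}$ is a subtorus $\mathbb T$, on which the flow $a_s$ is minimal.

This flow is not periodic. Otherwise $a_s$ would have an integer characteristic polynomial for some $s>0$, and since $n\ge2$, its only multiple root $e^{-s/(n+1)}\in(0,1)$ would be an integer. Hence $\dim\mathbb T\ge2$. The Lie algebra of $\mathbb T$ therefore contains a matrix $B=\diag(B_0,\dots,B_n)$ with $B_j\neq B_k$ for some $1\le j<k\le n$.

Choose $g^*\in M_n$ with $(g^*w)_1=w_j-w_k$ for all $w$. For every $g\in M_n$ close to $g^*$, the number $(ge^{rB}v^*)_1$ has opposite signs at $r=\pm1$, so it vanishes for some $r\in[-1,1]$. Every element of $G_n$ near $g^*$ can be written $u(y)h$, where $y$ is small, $h$ is near $g^*$ and the first row of $h$ is $(*,0,\dots,0)$. By Theorem~\ref{mixing}, a parameter of norm at most $1/4$ followed by a small correction at time $\tau$ leads at time $\tau$ to such a lattice $hz^*$.

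Let $g\in M_n$ be the block diagonal part of $h$, and take $r$ as above. At time $\tau+s$ the lattice is $h_sa_sz^*$, where $h_s=a_sha_{-s}=g+O(e^{-s})$. It stays in a fixed compact set. Let $\theta'$ be a small constant times $\theta$. By minimality there is $s\ge\log(1/\theta')$, bounded in terms of $\theta$ alone, such that $a_sz^*=g'e^{rB}z^*$ with $\|g'-1\|\le\theta'$. At time $s_1=\tau+s$, the vector $v=h_sg'e^{rB}v^*$ satisfies $|v_1|\le\theta$, $\|v\|\ll1$ and $\|\hat v\|\gg1$.

\medskip\noindent\emph{Second step: the excursion.} A bounded correction at time $s_1$ makes $v_0=0$. Call $z_1$ the resulting lattice at time $s_1$, and put $\bm n=\hat v/\|\hat v\|$. Make a further correction by $\theta\bm n+y'$, where $y'\perp\bm n$ and $\|y'\|\le1$. It turns $v_0$ into $\theta\|\hat v\|$. Put $s^*:=(1+1/n)\log(1/\theta)$. The claim is that, for a small constant $c_1$ and a suitable $y'$, only multiples of the image of $v$ are shorter than $c_1$ during $[s_1,s_1+s^*]$.

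For $w\in z_1$, write $\hat w=w_\parallel\bm n+w_\perp$ and $\bar w=(w_0,w_\perp)$. The vectors $\bar w$ form a lattice of rank $n$. Its minimum is $\gg1$, because $\|\bar w\|\,\|v\|=\|v\wedge w\|$ and $z_1$ lies in a fixed compact set. Suppose that $\bar w\ne0$ and that $w$ becomes shorter than $c_1$ at time $s_1+s$, $0\le s\le s^*$. Let $Y$ be the least power of $2$ with $Y\ge e^{s/(n+1)}$. Then $1\le Y\le2\theta^{-1/n}$ and
\begin{equation}\label{danger}
\|w_\perp\|\le c_1Y,\qquad|w_0+y'\cdot w_\perp|\ll c_1(Y^{-n}+\theta Y)\ll c_1.
\end{equation}
For small $c_1$ this forces $\|w_\perp\|\asymp\|\bar w\|$, which is impossible if $n=1$. If $n\ge2$, the $y'$ satisfying~\eqref{danger} for given $Y$ and $\bar w$ have measure $\ll c_1(Y^{-n}+\theta Y)/\|\bar w\|$. The sum over $0<\|\bar w\|\ll Y$ is $\ll c_1(Y^{-1}+\theta Y^n)$. The sum of this over the powers of two $Y\le2\theta^{-1/n}$ is $\ll c_1$. This proves the claim.

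At time $s_1+s^*$ the image of $v$ has length at least $\|\hat v\|$, so the lattice is again in a fixed compact set. By Theorem~\ref{mixing}, a bounded correction at that time brings the orbit into $\Omega_n$ at a time $s_2=s_1+s^*+O(1)$.

\medskip\noindent\emph{Conclusion.} Let $\theta=\theta(\ell)\ge e^{-\ell/32}$ tend to zero so slowly that $s_2\le\epsilon\ell/(4n)$ for large $\ell$. If $\iota=3$, then $s_2\le2\log(1/\theta)+O(1)$ and the stated choice is admissible. Make a last correction at time $s_2$ by any $y$ supplied by Lemma~\ref{bounded} for $\epsilon/2$ and the length $\ell-s_2$.

After the initial choice, only boundedly many corrections were made, all at times at least $\tau$ and with norms bounded independently of $\tau$. So the total parameter lies in the unit ball when $\tau$ is large, and lengths at earlier times change by bounded factors. The corrections made from time $s_1+s^*$ on change $v_0$ by $O(\theta^{1+1/n})$. The lattices obtained are therefore of type $\iota$. Their parameters fill a proportion at least $e^{-ns_2}e^{-\epsilon\ell/2}\ge e^{-\epsilon\ell}$ of the ball.
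\end{proof}

\section{Proof of the main theorem}

The conditions of Theorem~\ref{main} are invariant under invertible affine maps with rational coefficients. It is thus enough to find, for each $\epsilon\in(0,\delta/100)$, a set of dimension at least $1-3\epsilon$ whose transcendental points satisfy them.

By~\eqref{nondiv}, there are compact sets $\Omega_n\subset X_n$ with non--empty interior whose product $\Omega$ satisfies
\begin{equation}\label{half}
\lambda\{\xi\in[-1/2,1/2]\;:\;x_t(\xi)\in\Omega\}\ge1/2\qquad(t\ge0).
\end{equation}
For $n\in\cS_\iota$, apply Lemma~\ref{segments} with the type $\iota$ and with $\epsilon/N$ in place of $\epsilon$. Let $A(\ell)\subset X$ be the set of points whose components all have these types. Then $a_\ell A(\ell)\subset\Omega$ and, for large $\ell$ and every $z\in\Omega^{(1)}$,
\begin{equation}\label{proportion}
u(y)z\in A(\ell)\quad\text{for a proportion at least $e^{-\epsilon\ell}$ of the }y\in\D.
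\end{equation}

\subsection{The Cantor set and its dimension}

Let $t_0$ be large, and put
$$t_i:=(1+\delta)^it_0,\qquad\ell_i:=t_{i+1}-t_i=\delta t_i,\qquad\eta_i:=e^{-\ell_i},\qquad r_i:=\eta_i^{1/2}e^{-t_i}.$$
Let $A_0:=a_{-\ell_0}\Omega$ and $A_i:=A(\ell_i)$ for $i\ge1$. Define
$$\mathcal V_i:=\big\{g\in G\;:\;\mathrm{dist}(a_sga_{-s},1)\le\eta_i^{1/16}\text{ for }0\le s\le\ell_i\big\}.$$
Finally, let $D_0:=2$ and $D_{i+1}:=2e^{\epsilon\ell_{i+1}}D_i$. Then $D_i\le2^{i+1}e^{\epsilon t_{i+1}}\le e^{2\epsilon t_i}$.

The Cantor set is obtained from a random sequence $\xi_0,\xi_1,\dots$, which may be discarded at each step. Write $\nu_i$ for the law of $\xi_i$ restricted to the event that the sequence has survived so far. The following will hold for all $i\ge0$.

\medskip\noindent$(H_i)$: \emph{The measure $\nu_i$ has density at most $D_i$, and it is carried by the $\xi\in[-1,1]$ with $x_{t_i}(\xi)\in\mathcal V_iA_i$.}

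\medskip Take $\xi_0$ uniformly distributed in the set~\eqref{half} for $t=t_1$. Then $(H_0)$ holds. Assume $(H_i)$, and apply Proposition~\ref{compare} at time $t_i$ to
$$E_i:=u(\eta_i\D)\,\mathcal V_iA_i\ \cap\ a_{-\ell_i}A_{i+1}.$$
If $x\in\mathcal V_iA_i$, then $a_{\ell_i}x\in\Omega^{(1)}$ and $a_{\ell_i}u(\eta_iy)x=u(y)a_{\ell_i}x$. By~\eqref{proportion}, $E_i$ is non--empty and $TF(x)\ge e^{-\epsilon\ell_{i+1}}$. Hence, for $J\in\mathcal J$,
\begin{equation}\label{massJ}
\nu_i(J)\le\frac{D_{i+1}}2\int_JTF(x_{t_i}(\xi))\,d\xi.
\end{equation}
Call $J$ \emph{good} if $\nu_i(J)\le D_{i+1}\int_JF(x_{t_i}(\xi))\,d\xi$. For any other $J$, \eqref{massJ} gives
$$\nu_i(J)\le D_{i+1}\int_J(TF-F)(x_{t_i}(\xi))\,d\xi.$$
The intervals that are not good therefore have total mass
\begin{equation}\label{loss}
\ll D_{i+1}\eta_i^{1/32}\le e^{2.2\epsilon t_i-\delta t_i/32}\le e^{-\delta t_i/200}.
\end{equation}
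Discard the sequence if $\xi_i$ falls in one of them. If $\xi_i$ lies in a good interval $J$, choose $\xi_{i+1}\in J$ with density proportional to $F(x_{t_i}(\cdot))$. Then $\nu_{i+1}$ has density at most $D_{i+1}$. Moreover $|\xi_{i+1}-\xi_i|\le r_i$, so the sequence stays in $[-1,1]$.

Since $F$ vanishes outside $\mathcal NE_i$, almost surely
\begin{equation}\label{newpoint}
x_{t_i}(\xi_{i+1})\in gE_i,\quad\text{where}\quad\mathrm{dist}(a_sga_{-s},1)\ll\eta_i^{1/8}+e^s\eta_i^3\ll\eta_i^{1/8}\quad(0\le s\le\ell_i+\ell_{i+1}).
\end{equation}
As $\eta_i^{1/8}=o(\eta_{i+1}^{1/16})$, one has $a_{\ell_i}ga_{-\ell_i}\in\mathcal V_{i+1}$. Together with $a_{\ell_i}E_i\subset A_{i+1}$, this proves $(H_{i+1})$.

By~\eqref{loss}, if $t_0$ is large the sequence is never discarded with probability at least $1/2$. On this event it converges to a point $\xi$ with $|\xi-\xi_i|\ll r_i$. Let $\mathcal K$ be the set of these limits, for sequences satisfying~\eqref{newpoint} at every step, and let $\nu$ be the law of the limit on this event. If $J$ is an interval of length $r\in[r_i,r_{i-1})$, then $r\le e^{-t_i/1.1}$, and $(H_i)$ gives
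$$\nu(J)\ll D_i\,r\le e^{2\epsilon t_i}r\le r^{1-3\epsilon}.$$
The Mass Distribution Principle~\cite[Chapter~4]{Fa} states that a set carrying a non--zero finite measure with $\nu(J)\ll|J|^s$ for all short intervals $J$ has dimension at least $s$. Thus $\dim\mathcal K\ge1-3\epsilon$.

\subsection{The approximation properties}

Let $\xi\in\mathcal K$ be transcendental; this excludes only countably many points. Since $|\xi-\xi_{i+1}|\ll e^{-t_{i+1}}$, the matrix $a_{t_i+s}U(\xi-\xi_{i+1})a_{-t_i-s}$ is $1+O(e^{s-\ell_i})$ for $0\le s\le\ell_i$. Combine this with~\eqref{newpoint} and the definition of $E_i$. For every $i\ge1$, there is $z_i\in A_i$ such that
\begin{equation}\label{shadow}
x_{t_i}(\xi)=g_iz_i,\qquad\mathrm{dist}(a_sg_ia_{-s},1)\ll e^{-\ell_i/16}+e^{s-\ell_i}\quad(0\le s\le\ell_i).
\end{equation}

Fix a degree $n\le N$ and work in $X_n$. If $n\in\cS_2\cup\cS_3$, put $\theta_i:=\theta(\ell_i)$. By~\eqref{vector} and~\eqref{shadow}, the marked vector $v$ of $z_i$ corresponds to a primitive polynomial $P_i\in\Z[X]$. At the time $s_1\le\ell_i/2$ the error in~\eqref{shadow} is $O(e^{-\ell_i/16})=o(\theta_i)$. Hence, for large $i$ and with $H_i:=H(P_i)$,
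\begin{equation}\label{Pi}
H_i^{n+1}\asymp e^{t_i+s_1},\qquad|P_i(\xi)|\asymp\theta_iH_i^{-n},\qquad
\begin{cases}|P_i'(\xi)|\ll\theta_iH_i&\text{if }n\in\cS_2,\\|P_i'(\xi)|\asymp H_i&\text{if }n\in\cS_3.\end{cases}
\end{equation}

The following remark will be used twice. Let $P\in\Z[X]$ have degree at most $n$ and large height, with $|P(\xi)|\ll H(P)^{-n}$ and $|P'(\xi)|\gg H(P)$. Since $|P''|\ll H(P)$ on $I$, the polynomial changes sign close to $\xi$. It thus has a real root $\alpha$ with
\begin{equation}\label{root}
0<|\xi-\alpha|\ll|P(\xi)|/H(P)\qquad\text{and}\qquad H(\alpha)\ll H(P).
\end{equation}
The second bound is Gelfond's inequality for the height of a factor.

\subsubsection{The case $n\in\cS_1$}

By~\eqref{shadow}, there is $c_2>0$ such that $x_t(\xi)$ has no non--zero vector shorter than $c_2$ for $t\ge t_1$. Let $P$ have large height, and choose $t$ so that $Y=e^{t/(n+1)}$ is a large constant times $H(P)$. The last $n$ coordinates of~\eqref{vector} then have norm less than $c_2/2$. Hence $|P(\xi)|\gg H(P)^{-n}$, and $\xi\in\cB_n$.

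\subsubsection{The case $n\in\cS_2$}

Since $\theta_i\to0$, \eqref{Pi} shows that $\xi\notin\cB_n$. The argument of the previous case now gives $|P(\xi)|\gg H(P)^{-n}$ for every $P$ of large height which is not an integer multiple of some $P_i$.

Let $\alpha$ be an algebraic number of degree at most $n$ and large height $H$, with $|\xi-\alpha|\le1$. Let $P$ be its minimal polynomial. If $P$ is none of the $\pm P_i$, then
$$H^{-n}\ll|P(\xi)|\ll H|\xi-\alpha|.$$
If $P=\pm P_i$, then Taylor's formula at $\xi$ and~\eqref{Pi} give
$$\theta_iH^{-n}\ll\theta_iH|\xi-\alpha|+H|\xi-\alpha|^2,$$
so that $|\xi-\alpha|\gg\min\{H^{-n-1},(\theta_iH^{-n-1})^{1/2}\}$. Here $\theta_i\ge e^{-t_i}\gg H^{-n-1}$. In both cases $|\xi-\alpha|\gg H^{-n-1}$, and so $\xi\in\cB_n^*$.

Finally, the lattices $x_{t_i}(\xi)$, $i\ge2$, lie in a fixed compact set by~\eqref{shadow}. Each has a bounded basis, and some vector $v$ of this basis has $|v_1|\gg1$. The corresponding polynomials have heights tending to infinity, and~\eqref{root} applies to them. Hence $\xi\in\cW_n^*$.

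\subsubsection{The case $n\in\cS_3$}

Here $\theta_i=e^{-\epsilon\delta t_i/(32nN)}$ and $H_i^{n+1}\ll e^{2t_i}$. So there is $c_3>0$ with $\theta_i\ll H_i^{-c_3}$. By~\eqref{Pi} and~\eqref{root}, $P_i$ has a real root $\alpha_i$ with
$$0<|\xi-\alpha_i|\ll H_i^{-n-1-c_3}\ll H(\alpha_i)^{-n-1-c_3}.$$
These distances tend to zero, so infinitely many of the $\alpha_i$ are distinct, and $w_n^*(\xi)\ge n+c_3$. Theorem~\ref{main} follows. \qed

\end{document}
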